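\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,booktabs,enumitem}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Wass}{\mathsf W}
\newcommand{\mc}{\mathcal}
\newcommand{\eps}{\varepsilon}
\newcommand{\diff}{\mathrm d}
\newcommand{\LSI}{\mathrm{LSI}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\brak}[1]{\langle #1\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Tr}{tr}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\vol}{vol}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

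\title{Wasserstein Projection Tests: Uniform Null Laws and Optimal Rates for Arbitrary Moment Restrictions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Wasserstein projection (WP) test rejects a moment restriction when the empirical distribution is expensive to transport onto the laws that satisfy it. The limit theory of this test treats one regular moment function at a time and keeps the number $m$ of restrictions fixed. We determine how large the statistic can be under the null when the moment function is only measurable. If the data law satisfies a log-Sobolev inequality, the supremum over all moment functions of the null tail probability converges to the tail of $\sum_{k\le m}Z_k^2/\lambda_k$, where the $\lambda_k$ are the eigenvalues of the weighted Laplacian of that law. In particular, a chi-square threshold is valid uniformly over moment functions, strongly log-concave laws, and dimensions. No test that uses only the observed moment values, such as empirical likelihood, can combine this validity with power. For densities bounded above and below on a convex body in $\RR^d$, the worst-case squared projection distance has order $n^{-1}\sum_{k\le m\wedge n}k^{-2/d}$ for all $m$ and $n$. This joins the parametric rate of WP to the rates of optimal matching. For continuous densities and $m\log m=o(n)$ we find the leading constant; when $d\ge2$ and $m\to\infty$, it is given by Weyl's law and does not depend on the density. Finally, the same order is the worst-case minimax separation for testing whether $m$ moments lie in a convex set, and the WP test attains it.
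\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

A moment restriction asserts that the data law $P$ on $\RR^d$ belongs to
\[
  \mc P_0=\{Q:\EE_Q[h(X)]=0\}
\]
for a given function $h:\RR^d\to\RR^m$. Empirical likelihood (EL) assesses this assertion by changing the weights of the observations~\cite{owen}. The Wasserstein projection (WP) test moves the observations instead. With $\QQ_n$ the empirical law and $\Wass$ the quadratic Wasserstein distance, it computes
\[
  R_n=\inf_{Q\in\mc P_0}\Wass^2(\QQ_n,Q)
\]
and rejects when $nR_n$ is large~\cite{bkm}. We study this statistic when nothing is assumed about $h$ beyond measurability, and when $m$ is arbitrary.

Two extreme cases are well understood. For one fixed regular $h$, the statistic $nR_n$ has a weighted chi-square limit~\cite{bkm}, and parametric rates persist for some structured infinite families of restrictions~\cite{si20}. If the restrictions determine $P$, then $R_n$ is the cost of optimal matching. Its order is $n^{-1}\log n$ in the plane and $n^{-2/d}$ for $d\ge3$~\cite{akt,fg}, and its fluctuations on the torus were identified recently~\cite{fm,feng}. Neither theory says how the first regime turns into the second as restrictions are added.

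Lin, Blanchet, Glynn, and Nguyen~\cite{lin} asked how accurately the WP test can be calibrated, and when transport geometry gives it an advantage over EL. For fixed smooth $h$ they obtained Edgeworth expansions and Bartlett-type corrections. For a scalar restriction under local shifts, they found a power difference of order $n^{-1/2}$ that can have either sign. They also constructed alternatives that remain separated from the null in transport distance while their EL discrepancy vanishes. Their error bounds depend on moments and derivatives of $h$, and so does their critical value.

This dependence cannot be removed from any procedure that sees only the values $h(X_i)$. As Bahadur and Savage observed~\cite{bs}, an event too rare to be sampled can change a mean arbitrarily. WP uses more information, since it knows the values of $h$ near the sample, and it can exploit a rare large value at little cost. We show that this gives a complete remedy: the null distribution of $nR_n$ has a sharp asymptotic envelope that depends only on $m$ and on the geometry of $P$. Uniform validity together with power is therefore a first-order advantage of WP over EL.

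Uniformity matters in the main applications. Fairness restrictions involve thresholded classifiers and may be imposed on many small groups~\cite{si21}, so that $h$ is discontinuous, heavy-tailed after standardization, and of high dimension. In distributionally robust optimization (DRO), quantiles of $R_n$ set the radius of the ambiguity ball~\cite{bkm}. The available finite-sample radii either have order $n^{-1/d}$~\cite{mek}, or have order $n^{-1/2}$ with constants or remainders governed by the regularity and complexity of the loss class~\cite{gao,aim,lm}. The radii obtained here involve the functions only through their number.

We write $a\wedge b=\min(a,b)$, and $Z_1,Z_2,\ldots$ are independent standard normal variables. The paper makes four contributions.
\begin{enumerate}[label=(\arabic*)]
\item We identify the least favorable null law of $nR_n$ over all measurable $h$ with $m$ components. Under a log-Sobolev inequality it is the law of $\sum_{k\le m}Z_k^2/\lambda_k$, and a chi-square bound holds uniformly in the dimension; see Theorem~\ref{thm:wilks}.

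\item On convex bodies, we show that the worst-case order of $\EE R_n$ is $n^{-1}\sum_{k\le m\wedge n}k^{-2/d}$ for all $m$ and $n$. We also obtain the exact leading term when $m\log m=o(n)$. Both results rest on a comparison of the projections of $\QQ_n$ and of a histogram; see Theorems~\ref{thm:bin}--\ref{thm:weyl}.

\item We derive critical values that are valid uniformly over $h$ and cannot be lowered. In contrast, EL, Hotelling's $T^2$, and the usual plug-in WP test have worst-case size tending to one; see Corollary~\ref{cor:size} and Proposition~\ref{prop:fail}.

\item We prove that WP attains the minimax separation rate, in the worst case over restrictions of the form $\EE[h(X)]\in K$ with $K$ convex; see Theorem~\ref{thm:minimax}.
\end{enumerate}

Section~\ref{sec:setup} gives the definitions and assumptions, and Section~\ref{sec:main} states the results. Section~\ref{sec:disc} discusses their relation to matching and DRO, and their limits. All proofs are in Supplementary Sections~\ref{sec:tools} and~\ref{sec:proofs}.

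\section{Testing problem, pointwise benchmark, and assumptions}\label{sec:setup}

Let $X_1,\ldots,X_n$ be independent with law $P$, and let $\QQ_n=n^{-1}\sum_i\delta_{X_i}$. We abbreviate $\int f\,\diff\mu$ by $\mu f$. For laws with finite second moments, $\Wass^2(\mu,\nu)$ is the least value of $\EE|X-Y|^2$ over couplings of $\mu$ and $\nu$. A Mahalanobis cost $(x-y)^\top\Sigma^{-1}(x-y)$ reduces to this one by the substitution $x\mapsto\Sigma^{-1/2}x$.

\begin{definition}[Restriction and projection]\label{def:wp}
A \emph{restriction of size $m$} is a pair $(h,K)$, with $h:\RR^d\to\RR^m$ Borel and $K\subset\RR^m$ convex, such that
\[
  \mc P_0=\{Q:\ Q(|x|^2+|h|)<\infty,\ Qh\in K\}
\]
is nonempty. We set
\[
  R(\mu)=\inf_{Q\in\mc P_0}\Wass^2(\mu,Q),\qquad R_n=R(\QQ_n),\qquad T_n=\sqrt{nR_n}.
\]
The set of restrictions of size $m$ for which $P\in\mc P_0$ is denoted by $\mc N_m(P)$.
\end{definition}

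Moment equalities correspond to $K=\{0\}$, and moment inequalities to an orthant. The null hypothesis is $P\in\mc P_0$, and $R(P)$ measures its violation. The \emph{worst-case size} of a test at $P$ is the supremum of its rejection probability over $\mc N_m(P)$. Replacing $(h,K)$ by $(h-Ph,\{0\})$ can only increase $R_n$ under the null, so equalities are always the worst case for $R_n$.

\subsection{Pointwise benchmark}

Let $K=\{0\}$, and let $h$ be fixed and sufficiently regular. Put $W=P(hh^\top)$ and $V=P(\mathrm Dh\,\mathrm Dh^\top)$. Under the null, $nR_n$ converges in law to $\sum_k\theta_kZ_k^2$, where the $\theta_k$ are the eigenvalues of $V^{-1}W$~\cite{bkm}. The \emph{plug-in WP test} of~\cite{lin} uses the quantile of this law with $V$ and $W$ replaced by sample averages.

To bound the weights, write $\mc E(u)=P|\nabla u|^2$, and let $\norm\cdot$ and $\brak{\cdot,\cdot}$ be the norm and inner product of $L^2(P)$. Let $\mc H(P)$ be the space of locally Lipschitz $u\in L^2(P)$ with $Pu=0$ and $\mc E(u)<\infty$. Define
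\begin{equation}\label{eq:minmax}
  \lambda_k=\lambda_k(P)=\inf_{\substack{U\subset\mc H(P)\\ \dim U=k}}\ \max_{u\in U\setminus\{0\}}\frac{\mc E(u)}{\norm u^2},
  \qquad
  \Xi_m(P)=\sum_{k=1}^m\frac{Z_k^2}{\lambda_k}.
\end{equation}
For a regular density $p$, the $\lambda_k$ are the nonzero eigenvalues of $u\mapsto-p^{-1}\operatorname{div}(p\nabla u)$. The min--max principle shows that the $k$th largest weight $\theta_k$ is at most $1/\lambda_k$. Thus every pointwise limit is stochastically dominated by $\Xi_m(P)$.

This observation gives no control when the supremum over $h$ is taken before the limit in $n$. For example, EL has the same pointwise limit for all nondegenerate $h$, although its worst-case size tends to one. For WP we must also handle functions for which $V$ and $W$ do not exist.

\subsection{Assumptions}

All conditions concern $P$. The first allows unbounded support and any dimension.

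\begin{assumption}[Log-Sobolev inequality]\label{a:lsi}
The law $P$ has a Lebesgue density and satisfies $\LSI(\kappa)$: for all bounded locally Lipschitz $u$,
\[
  \Ent(u^2):=P\bigl(u^2\log(u^2/Pu^2)\bigr)\le2\kappa\,\mc E(u).
\]
\end{assumption}

Gaussian laws, strongly log-concave laws, and their bounded perturbations satisfy this condition. It implies $\lambda_1\ge1/\kappa$. To describe growth in $m$ we fix the domain.

\begin{assumption}[Convex support and bounded density]\label{a:body}
The set $\Omega\subset\RR^d$ is compact and convex with nonempty interior, and $B>1$. The law $P$ belongs to the class $\mc D_B$ of laws on $\Omega$ whose density $p$ with respect to the uniform law satisfies $B^{-1}\le p\le B$.
\end{assumption}

Assumption~\ref{a:body} implies Assumption~\ref{a:lsi} with $\kappa$ depending only on $\Omega$ and $B$. Continuity of $p$ on $\Omega$ is assumed only where stated.

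\section{Main results}\label{sec:main}

\subsection{The least favorable null law}

Our first result states that the envelope of the pointwise limits remains valid when $h$ is allowed to depend on $n$ in an arbitrary way.

\begin{theorem}[Uniform Wilks theorem]\label{thm:wilks}
Fix $m\ge1$, $\kappa>0$, and $t>0$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $P$ satisfies Assumption~\ref{a:lsi}, then
\[
  \lim_{n\to\infty}\ \sup_{\mc N_m(P)}\Pr(nR_n>t)=\Pr\bigl(\Xi_m(P)>t\bigr).
\]
\item With the outer supremum taken over all dimensions $d$ and all laws $P$ on $\RR^d$ that satisfy Assumption~\ref{a:lsi} with constant $\kappa$,
\[
  \lim_{n\to\infty}\ \sup_{d,P}\ \sup_{\mc N_m(P)}\Pr(nR_n>\kappa t)=\Pr(\chi^2_m>t).
\]
\end{enumerate}
\end{theorem}

The proof is in Supplementary Section~\ref{sec:pf_wilks}. Smooth approximations of the first $m$ eigenfunctions approach the supremum in (i). No discontinuous, oscillating, or heavy-tailed moment function does worse. If $P$ has density $e^{-U}$ with $\nabla^2U\succeq\Sigma^{-1}$ and the Mahalanobis cost uses $\Sigma$, then (ii) applies with $\kappa=1$. The ordinary $\chi^2_m$ threshold is then asymptotically valid for every restriction, however large $d$ is relative to $n$.

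\subsection{Arbitrarily many restrictions}

We next let $m$ be arbitrary. The main tool shows that the position of each observation inside a small cell has little effect on the projection, even if $h$ varies wildly within cells.

Let $C_1,\ldots,C_M$ be a partition into sets of positive probability, put $P_c=P(\cdot\mid C_c)$, and define
\[
  \tilde P_n=\sum_{c=1}^M\QQ_n(C_c)\,P_c,\qquad \tilde T_n=\sqrt{nR(\tilde P_n)} .
\]
The \emph{labels} are the indices of the cells that contain $X_1,\ldots,X_n$.

\begin{theorem}[Binning inequality]\label{thm:bin}
Suppose that every $P_c$ satisfies Assumption~\ref{a:lsi} with constant $\kappa$. Then, for every $n$ and every restriction of size $m$, whether or not the null holds,
\[
  \EE\bigl[(T_n-\tilde T_n)^2\bigm|\text{labels}\bigr]\le25\,\kappa m .
\]
\end{theorem}

For convex cells of diameter $\eps$ under Assumption~\ref{a:body}, $\kappa$ has order $\eps^2$. The triangle inequality would give a bound of order $n\eps^2$, and the theorem replaces $n$ by $m$. Using about $m$ cells leads to the quantity
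\[
  s_m=\sum_{k=1}^mk^{-2/d}.
\]

\begin{theorem}[Worst-case rate]\label{thm:rate}
Under Assumption~\ref{a:body} there are constants $c,C>0$, depending only on $\Omega$ and $B$, such that the following hold for all $m,n\ge1$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every $P\in\mc D_B$ and every restriction of size $m$,
\[
  \EE\Bigl(\sqrt{R_n}-\sqrt{R(P)}\Bigr)^2\le C\,\frac{s_{m\wedge n}}n .
\]
\item There are $P\in\mc D_B$ and a bounded Lipschitz $h:\RR^d\to\RR^m$ with $Ph=0$ such that, for $K=\{0\}$, $\EE R_n\ge c\,s_{m\wedge n}/n$.
\end{enumerate}
\end{theorem}

Table~\ref{tab:rates} lists the resulting orders. For $d\ge3$, the cost of $m$ restrictions grows sublinearly in $m$, and it reaches the cost of full matching when $m$ is of order $n$.

\begin{table}[ht]
\centering
\small
\caption{Order of the worst-case value of $\EE R_n$ under the null.}\label{tab:rates}
\begin{tabular}{@{}lccc@{}}
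\toprule
 & $m$ fixed & $2\le m\le n$ & $m\ge n\ge2$\\
\midrule
$d=1$ & $1/n$ & $1/n$ & $1/n$\\
$d=2$ & $1/n$ & $(\log m)/n$ & $(\log n)/n$\\
$d\ge3$ & $1/n$ & $m^{1-2/d}/n$ & $n^{-2/d}$\\
\bottomrule
\end{tabular}
\end{table}

The leading constant can be found in nearly the whole range $m=o(n)$. Let $v_d$ be the volume of the Euclidean unit ball, and put
\begin{equation}\label{eq:wm}
  w_m=\frac{(v_d\vol\Omega)^{2/d}}{4\pi^2}\,s_m .
\end{equation}

\begin{theorem}[Exact constant]\label{thm:weyl}
Let $P$ satisfy Assumption~\ref{a:body} with a continuous density, and let $m=m_n$ satisfy $m\log(m+1)=o(n)$. Then
\[
  \sup_{\mc N_m(P)}\EE[nR_n]=(1+o(1))\sum_{k=1}^m\frac1{\lambda_k}.
\]
If in addition $d\ge2$ and $m\to\infty$, the right-hand side equals $(1+o(1))w_m$.
\end{theorem}

The last expression involves only $m$, $d$, and the volume of the support. With many restrictions, the least favorable value of the statistic is therefore distribution-free to first order. Theorems~\ref{thm:bin}--\ref{thm:weyl} are proved in Supplementary Sections~\ref{sec:pf_bin}--\ref{sec:pf_minimax}.

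\subsection{Consequences for testing}

\subsubsection{Uniform control of size}

Fix a level $\varrho\in(0,1)$. Theorem~\ref{thm:wilks}(ii) gives the critical value $\kappa\chi^2_{m;1-\varrho}$ when $\kappa$ is known. On a known convex body no such knowledge is needed. Let $\hat P$ be the ordinary histogram, uniform on each cell, for the partition of Lemma~\ref{lem:cells} with $N=\sqrt n$. Let $\hat z$ be the $(1-\varrho)$-quantile of $\Xi_m(\hat P)$, with $\hat z=\infty$ if a cell is empty.

\begin{corollary}[Uniformly valid critical values]\label{cor:size}
Let $P$ satisfy Assumption~\ref{a:body} with a continuous density.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For fixed $m$, the test that rejects when $nR_n>\hat z$ has worst-case size tending to $\varrho$.
\item Let $d\ge2$, $m\to\infty$, and $m\log m=o(n)$. The test that rejects when $nR_n>aw_m$ has worst-case size tending to $0$ if $a>1$, and to $1$ if $a<1$.
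\end{enumerate}
\end{corollary}

Neither critical value depends on $h$. One calibration thus serves all restrictions of a given size.

\subsubsection{Power and minimax separation}

Under Assumption~\ref{a:lsi}, every restriction and every $z>0$ satisfy
\begin{equation}\label{eq:power}
  \Pr(nR_n\le z)\le\exp\Bigl\{-\frac1{2\kappa}\Bigl(\sqrt{nR(P)}-\sqrt z-\sqrt\kappa\Bigr)_+^2\Bigr\};
\end{equation}
see Lemma~\ref{lem:basic}. For fixed $m$, the uniformly valid tests therefore detect all alternatives whose Wasserstein distance from the null is a large multiple of $n^{-1/2}$. For general $m$, the separation that WP requires is optimal.

\begin{theorem}[Minimax separation]\label{thm:minimax}
Under Assumption~\ref{a:body} there are constants $c=c(\Omega,B)>0$ and $C_\varrho=C(\Omega,B,\varrho)$ such that the following hold for all $m,n\ge1$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every restriction of size $m$ and every $P\in\mc D_B$, the test that rejects when $nR_n>C_\varrho s_{m\wedge n}$ errs with probability at most $\varrho$, both when $P\in\mc P_0$ and when $R(P)\ge4C_\varrho s_{m\wedge n}/n$.
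\item There is a restriction of size $m$, with $h\in C^2$ compactly supported and $K$ a polytope, such that every test $\varphi=\varphi(X_1,\ldots,X_n)\in[0,1]$ satisfies
\[
  \sup_{P\in\mc D_B\cap\mc P_0}\EE\varphi\ +\sup_{P\in\mc D_B:\ R(P)\ge c\,s_{m\wedge n}/n}\EE(1-\varphi)\ \ge\ \frac34 .
\]
\end{enumerate}
\end{theorem}

Part (ii) also shows that no estimator of $\sqrt{R(P)}$ improves on the worst-case rate in Theorem~\ref{thm:rate}(i).

\subsection{Comparison with value-based and plug-in tests}

The next statement is elementary. Its first part is the argument of Bahadur and Savage~\cite{bs}, applied to $h$ in place of $P$.

\begin{proposition}[Failure of uniformity]\label{prop:fail}
Let $P$ satisfy Assumption~\ref{a:lsi}, and let $m=1$ and $K=\{0\}$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $\varphi:\RR^n\to[0,1]$ be Borel. If $\EE\varphi(h(X_1),\ldots,h(X_n))\le\varrho$ for every bounded smooth $h$ with $Ph=0$, then the same bound holds for every bounded smooth $h$.
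\item For every $n$, the plug-in WP test has worst-case size $1$ over smooth $h$.
\end{enumerate}
\end{proposition}

By (i), a uniformly valid test of the values alone has no power against any such alternative. Since EL and Hotelling's $T^2$ are consistent, their worst-case sizes tend to one. By (ii), uniform validity of WP requires a critical value that is not computed from the derivatives of $h$ at the sample points.

\section{Discussion}\label{sec:disc}

\subsection{Projection and optimal matching}

The linearization of Caracciolo et al.~\cite{clps} approximates $n\EE\Wass^2(\QQ_n,P)$ by a sum of inverse eigenvalues, cut off at an index of order $n$. In the plane this yields $(4\pi)^{-1}\vol(\Omega)\log n$, which was proved in~\cite{ast,agt}. Theorem~\ref{thm:weyl} gives the sum cut off at $m$ an exact meaning: it is the largest expected cost of matching $m$ integrals. For $d=2$ it reads $(4\pi)^{-1}\vol(\Omega)\log m$. We use the same linearization, through Peyre's comparison inequality~\cite{peyre}. The additional ingredient is Theorem~\ref{thm:bin}, which permits the linearization although $h$ has no regularity at any scale.

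\subsection{Radii for distributionally robust optimization}

Under the null, a Wasserstein ball around $\QQ_n$ with squared radius larger than $R_n$ contains a law satisfying the restriction. By Theorem~\ref{thm:rate}, when $d\ge3$ a radius of order
\[
  (m\wedge n)^{1/2-1/d}\,n^{-1/2}
\]
suffices, at any fixed confidence level, to reproduce any $m$ prescribed expectations of $P$. This expression reduces to the parametric radius of~\cite{bkm} for fixed $m$, and to the radius of~\cite{mek} for $m\ge n$. Inverting the tests of Corollary~\ref{cor:size} for estimating equations $h=f(\theta,\cdot)$ gives confidence regions whose coverage is uniform over $f$.

\subsection{Scope of the assumptions and conclusions}

A Poincar\'e inequality cannot replace Assumption~\ref{a:lsi} in Theorem~\ref{thm:wilks}. Let $P$ be standard exponential and $h(x)=1\{x>a\}-e^{-a}$ with $a=\log(2n)$. With limiting probability $e^{-1/2}/2$, exactly one observation exceeds $a$, and its overshoot $E$ is standard exponential. Half of its mass must then be moved to $(-\infty,a]$, so $nR_n\ge E^2/2$. This tail is heavier than that of any $\Xi_m$.

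Our sharpness and minimax statements are worst-case over restrictions. For a particular regular $h$, the plug-in threshold and the corrections of~\cite{lin} are less conservative, and a smaller separation may be detectable. We give no rate of convergence in Theorem~\ref{thm:wilks}, and no exact constant once $m$ is of order $n/\log n$ or larger. Computing $R_n$ still requires structure in $h$; a certified algorithm for the smooth case is given in~\cite{lin}.

\section{Conclusions}

The null behavior of the WP statistic is controlled by the spectrum of the data law, uniformly over measurable moment functions. The first $m$ eigenvalues give its least favorable law for fixed $m$ and its least favorable mean for growing $m$. Their Weyl asymptotics connect the parametric and matching rates and determine the worst-case minimax separation. Tests based on moment values alone admit no comparable guarantee.

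\clearpage
\part*{Supplementary Material}
\addcontentsline{toc}{part}{Supplementary Material}
\setcounter{section}{0}
\setcounter{equation}{0}
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\theequation}{S.\arabic{equation}}
\renewcommand{\theHsection}{S.\arabic{section}}
\renewcommand{\theHequation}{S.\arabic{equation}}

\section{Standard tools}\label{sec:tools}

We use the following published results.
\begin{enumerate}[label=(T\arabic*)]
\item\label{t:lsi} \emph{Log-Sobolev inequalities} \cite{bglbook}. A product of laws satisfying $\LSI(\kappa)$ satisfies $\LSI(\kappa)$. If $\nu$ satisfies $\LSI(\kappa)$, the inequality extends to all locally Lipschitz functions of finite energy, and $\mathrm{Var}_\nu(u)\le\kappa\,\nu|\nabla u|^2$. Every $1$-Lipschitz $F$ satisfies $\nu(F-\nu F\ge t)\le e^{-t^2/2\kappa}$ for $t\ge0$. Moreover $\Wass^2(\mu,\nu)\le2\kappa\,\mathrm{KL}(\mu\|\nu)$ for all $\mu$~\cite{ov,bgl}. A density $e^{-U}$ on a convex set with $\nabla^2U\succeq\kappa^{-1}I$ satisfies $\LSI(\kappa)$~\cite{bl}. Multiplying a density by a positive function whose supremum is at most $b$ times its infimum multiplies $\kappa$ by at most $b$.

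\item\label{t:weyl} \emph{Weyl's law} \cite{birsol}. Under Assumption~\ref{a:body}, the $\lambda_k$ are the nonzero eigenvalues of the form $\mc E$ on $H^1(\Omega)$. The eigenfunctions $\phi_k$ form an orthonormal basis of the centered functions in $L^2(P)$. If $p$ is continuous, then $\lambda_k\sim4\pi^2(k/(v_d\vol\Omega))^{2/d}$. Comparison with the uniform law in~\eqref{eq:minmax} gives $\lambda_k\asymp k^{2/d}$ uniformly over $\mc D_B$.

\item\label{t:peyre} \emph{Linearization} \cite[Theorem~1 and its proof]{peyre}. Under Assumption~\ref{a:body}, let $G=\sum_k\lambda_k^{-1}\brak{\cdot,\phi_k}\phi_k$ and $\norm u_{-1}^2=\brak{u,Gu}$. If $u,v\in L^2(P)$ are centered and $u\ge-1$, then $\Wass((1+u)P,P)\le2\norm u_{-1}$. If $u,v\ge-\delta>-1$, then
\[
  \Wass^2((1+u)P,(1+v)P)\le(1-\delta)^{-1}\norm{u-v}_{-1}^2 .
\]
Both bounds are the Benamou--Brenier formula along the linear interpolation.

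\item\label{t:wav} \emph{Wavelets} \cite{meyer}. There is a compactly supported $\psi\in C^2(\RR^d)$ with integral zero such that the functions $\psi_{jl}=2^{jd/2}\psi(2^j\cdot-l)$, $j\ge0$, $l\in\mathbb Z^d$, are orthonormal in $L^2(\RR^d)$ and $\int|\nabla\sum c_{jl}\psi_{jl}|^2\le C\sum4^jc_{jl}^2$.
\end{enumerate}

\begin{lemma}[Elementary properties of the projection]\label{lem:basic}
Fix a restriction.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $|\sqrt{R(\mu)}-\sqrt{R(\nu)}|\le\Wass(\mu,\nu)$, and $T_n$ is $1$-Lipschitz in $(X_1,\ldots,X_n)\in\RR^{nd}$.
\item Suppose that the $X_i$ are independent, not necessarily identically distributed, and that each has a law satisfying $\LSI(\kappa)$. With $\bar P=\EE\QQ_n$,
\[
  \EE R_n\ge R(\bar P),\qquad \mathrm{Var}(T_n)\le\kappa,\qquad \EE T_n\ge\sqrt{nR(\bar P)}-\sqrt\kappa .
\]
In particular, \eqref{eq:power} holds.
\item Let $F\subset\RR^d$ be closed and convex, with nearest-point map $\pi_F$. Let $f\in C^2(F)$ satisfy $\norm{\nabla^2f}_{\mathrm{op}}\le2\delta<2$, and suppose that $Q(f\circ\pi_F)\le a$ for all $Q\in\mc P_0$. Then, for $\mu$ supported on $F$,
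\[
  R(\mu)\ge\mu f-a-\frac{\mu|\nabla f|^2}{4(1-\delta)} .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is the triangle inequality. For (ii), $R$ is convex because $\Wass^2$ is jointly convex and $\mc P_0$ is convex. The average of $J$ independent copies of $\QQ_n$ converges almost surely to $\bar P$ in $\Wass$. Convexity, (i), and the law of large numbers give $R(\bar P)\le\EE R_n$. The remaining claims follow from (i) and~\ref{t:lsi}. For (iii), take $x\in F$, $y\in\RR^d$, and $y'=\pi_Fy$. Then
\[
  f(y')+|x-y|^2\ge f(x)+\nabla f(x)^\top(y'-x)+(1-\delta)|y'-x|^2\ge f(x)-\frac{|\nabla f(x)|^2}{4(1-\delta)} .
\]
Integrate against a coupling of $\mu$ and $Q$.
\end{proof}

\section{Technical development}\label{sec:proofs}

\subsection{The dual objective for a measurable function}\label{sec:dual}

Let $\nu$ be a law on a Euclidean space that has a density and satisfies $\LSI(\kappa)$. Let $H$ be Borel, $\RR^m$-valued, and $\nu$-integrable, with $\nu H=0$. Let $\mc V$ be the smallest linear subspace that contains $H$ almost surely, and fix a Borel set $S$ with $\nu(S)=1$ and $H(S)\subset\mc V$. For $\zeta\in\mc V$, define
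\begin{gather*}
  L_x(\zeta)=\inf_{y\in S}\{\zeta^\top H(y)+|x-y|^2\},\qquad \Phi(\zeta)=-\int L_x(\zeta)\,\nu(\diff x),\\
  D(x)=\inf\Bigl\{\int|x-y|^2\mu(\diff y):\ \mu\text{ a finitely supported law on }S,\ \mu H=0\Bigr\}.
\end{gather*}
The function $L$ is jointly upper semicontinuous, may equal $-\infty$, and is concave in $\zeta$. For $x\in S$ we have $L_x(0)=0$ and $L_x(\zeta)\le\zeta^\top H(x)$. Hence $\Phi$ is convex with values in $[0,\infty]$, and $\Phi(0)=0$. In particular,
\begin{equation}\label{eq:ray}
  L_x(t\zeta)\ge tL_x(\zeta),\qquad \Phi(t\zeta)\le t\Phi(\zeta),\qquad x\in S,\ 0<t\le1 .
\end{equation}

\begin{lemma}[Duality and exponential moments]\label{lem:dual}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item $D(x)=\max_\zeta L_x(\zeta)$ is finite, and $\sqrt D$ is $1$-Lipschitz. There are $r,C>0$, depending on $H$, such that $L_x(\zeta)\le C(1+|x|^2)-r|\zeta|$.
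\item Let $0<\alpha<1$. If $L_x(\zeta)>-\infty$ for some $x$, then $\Phi((1-\alpha)\zeta)<\infty$. For every $\zeta$,
\begin{equation}\label{eq:mgf}
  \int e^{\alpha L_x(\zeta)/2\kappa}\,\nu(\diff x)\le\exp\Bigl\{-\frac{\alpha\,\Phi((1-\alpha)\zeta)}{2\kappa(1-\alpha)}\Bigr\}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For nonzero $\zeta\in\mc V$, the function $\zeta^\top H$ has mean zero and is not almost surely zero, so it takes a negative value on $S$. Therefore $0$ is interior to $\conv H(S)$ relative to $\mc V$. It is then interior to the convex hull of finitely many points $H(y_j)$. This gives the bound on $L_x$ and the finiteness of $D$. The Lipschitz property follows from Minkowski's inequality.

Clearly $L_x\le D(x)$. Let $D(x,u)$ be defined like $D(x)$ with the constraint $\mu H=u$. It is convex and nonnegative in $u$, and finite near $0$, so it has a subgradient $-\hat\zeta$ at $0$. For $y\in S$ we obtain $|x-y|^2\ge D(x,H(y))\ge D(x)-\hat\zeta^\top H(y)$. Thus $L_x(\hat\zeta)\ge D(x)$.

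(ii) The inequality $|x-z|^2\le|y-z|^2/(1-\alpha)+|x-y|^2/\alpha$ yields
\begin{equation}\label{eq:semigroup}
  \alpha L_x(\zeta)\le\frac\alpha{1-\alpha}L_y((1-\alpha)\zeta)+|x-y|^2 .
\end{equation}
Integration in $y$ proves the first claim. For the second we use the duality argument of Bobkov and G\"otze~\cite{bg}. Put $g(x)=(\alpha L_x(\zeta)/2\kappa)\wedge A$, assume that $\nu e^g>0$, and let $\mu=e^g\nu/\nu e^g$. Integrate~\eqref{eq:semigroup} against an optimal coupling of $\mu$ and $\nu$. By~\ref{t:lsi},
\[
  2\kappa\,\mu g\le-\frac\alpha{1-\alpha}\Phi((1-\alpha)\zeta)+2\kappa\,(\mu g-\log\nu e^g).
\]
Cancel $\mu g$ and let $A\to\infty$.
\end{proof}

The next proof compares a concave function with a shrunken copy of itself. This volume device appears in the analysis of universal portfolios by Blum and Kalai~\cite{bk}.

\begin{lemma}[Mean of the dual value]\label{lem:key}
We have $\nu D\le12\kappa m$.
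\end{lemma}

\begin{proof}
Let $\mc V'$ be the span of $\{\Phi<\infty\}$, and let $k\le m$ be its dimension. By Lemma~\ref{lem:dual}(ii), each maximizer $\hat\zeta$ of $L_x$ lies in $\mc V'$. If $k=0$, then $D=0$ on $S$. Otherwise use Lebesgue measure on $\mc V'$, and set
\[
  \mathsf Z=\int e^{-\Phi(\zeta)/2\kappa}\diff\zeta,\qquad \pi(\diff\zeta)=\mathsf Z^{-1}e^{-\Phi(\zeta)/2\kappa}\diff\zeta,\qquad I(x)=\int e^{L_x(\zeta)/4\kappa}\diff\zeta .
\]
Lemma~\ref{lem:dual}(i) shows that $0<\mathsf Z<\infty$ and $\pi\Phi<\infty$, and that $L$ is $\nu\otimes\pi$-integrable. Inequality~\eqref{eq:mgf} with $\alpha=1/2$ gives $\nu I\le2^k\mathsf Z$.

For a lower bound, substitute $(\hat\zeta+\zeta)/2$ for $\zeta$ and use concavity. Then apply $\Phi\ge0$ and Jensen's inequality:
\[
  I(x)\ge2^{-k}e^{D(x)/8\kappa}\int e^{L_x(\zeta)/8\kappa}\diff\zeta
  \ge2^{-k}\,\mathsf Z\exp\Bigl\{\frac{D(x)+\pi(L_x+\Phi)}{8\kappa}\Bigr\}.
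\]
The term $\pi(L_x+\Phi)$ has $\nu$-mean zero. Taking logarithms and using $\nu\log I\le\log\nu I$, we get $\nu D\le16(\log2)\kappa k$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:wilks}}\label{sec:pf_wilks}

Both upper bounds follow from one statement about triangular arrays.

\begin{proposition}[Upper bound along arrays]\label{prop:array}
Let $P_n$ be laws on $\RR^{d_n}$ satisfying Assumption~\ref{a:lsi} with a common $\kappa$, and suppose that $\lambda_j(P_n)\ge\ell_j>0$ for $j\le m$. Let $h_n$ be $\RR^m$-valued with $P_nh_n=0$, and let $K=\{0\}$. Then, for $t>0$,
\[
  \limsup_n\Pr(nR_n>t)\le\Pr\Bigl(\sum_{j\le m}Z_j^2/\ell_j>t\Bigr).
\]
\end{proposition}

\subsubsection{Proof roadmap}

The proof has five steps. We first choose coordinates in which the expected dual objective is coercive. We then bound a Dirichlet energy by this expectation. Third, concavity makes the dual summands nearly linear in the multiplier in $L^1$, as in the convexity method of Pollard~\cite{pollard}, and the log-Sobolev inequality upgrades this to $L^2$. The fourth step bounds the objective at a deterministic multiplier. The last step reaches the random maximizer by a volume argument.

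We pass freely to subsequences and drop the index from $P_n$ and $h_n$. Constants may depend on $m$ and $\kappa$, but not on $n$, $d$, $P$, or $h$.

\subsubsection{Step 1: normalizing the multiplier}

Let $\mc V$ be the smallest subspace that contains $h$ almost surely, and put $S_1=\{h\in\mc V\}$. Apply Section~\ref{sec:dual} with $\nu=P^{\otimes n}$, $H(x)=\sum_ih(x_i)$, and $S=S_1^n$. Write $L$ and $D$ for the values at the sample. Then
\[
  L(\zeta)=\sum_{i=1}^nq_\zeta(X_i),\qquad q_\zeta(x)=\inf_{y\in S_1}\{\zeta^\top h(y)+|x-y|^2\},\qquad \Phi(\zeta)=-nPq_\zeta .
\]
If $\mu$ is admissible for $D$, then $\int n^{-1}\sum_i\delta_{y_i}\,\mu(\diff y)$ belongs to $\mc P_0$. Hence $nR_n\le D$.

We may assume that the span of $\{\Phi<\infty\}$ has a fixed dimension $k\ge1$, since $D=0$ almost surely if $k=0$. The set $\{\Phi\le1\}$ is bounded and has the same span. Choose $e_1,\ldots,e_k$ in it whose determinant exceeds half the supremum of such determinants. From now on $\zeta\in\RR^k$ denotes coordinates in this basis, and $\zeta^\top h$ is understood accordingly. By Cramer's rule, $\Phi(\zeta)\le1$ implies $|\zeta|_\infty<2$. With~\eqref{eq:ray} and convexity, we obtain
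\begin{equation}\label{eq:coercive}
  \Phi(\zeta)\ge\tfrac12|\zeta|_\infty-1,\qquad \Phi\le1\ \text{ on }\ \mc T:=\conv\{0,e_1,\ldots,e_k\}.
\end{equation}
For $\Phi(\zeta)<\infty$, put $g_\zeta=\sqrt n\,(q_\zeta-Pq_\zeta)$, so that
\begin{equation}\label{eq:Ldec}
  L(\zeta)=\frac1{\sqrt n}\sum_{i=1}^ng_\zeta(X_i)-\Phi(\zeta).
\end{equation}

\subsubsection{Step 2: an energy bound}

We claim that, if $\Phi(\zeta)<\infty$ and $0<t\le1$, then
\begin{equation}\label{eq:energy}
  \frac14\int_0^t\mc E(g_{r\zeta}/r)\,\diff r\le\frac{\Phi(t\zeta)}t .
\end{equation}
This is the Hamilton--Jacobi inequality for the Hopf--Lax semigroup, as used in~\cite{bgl}. We verify it for measurable $h$. Let
\[
  F(r,x)=q_{r\zeta}(x)/r=\inf_{y\in S_1}\{\zeta^\top h(y)+|x-y|^2/r\}.
\]
Since $q_\zeta$ is finite at some point, $F$ is finite on $(0,1)\times\RR^d$. The function $F-|x|^2/r$ is concave in $(1/r,x/r)$, so $F$ is locally Lipschitz there. Moreover
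\[
  F(r+a,x)\le F(r,x+av)+a|v|^2\qquad(a>0,\ v\in\RR^d).
\]
Minimizing over $v$ gives $\partial_rF\le-|\nabla F|^2/4$ at points of differentiability. For $x\in S_1$, the function $F(\cdot,x)$ is nonincreasing and at most $\zeta^\top h(x)$. Consequently,
\[
  \frac14\int_0^t|\nabla F(r,x)|^2\diff r\le\zeta^\top h(x)-F(t,x)\quad\text{for $P$-almost every }x .
\]
Integration against $nP$ proves~\eqref{eq:energy}.

Choose $t_j\in[1/2,1)$ such that $u_j=g_{t_je_j}/t_j$ has $\mc E(u_j)\le8$, and put $u_\zeta=\sum_j\zeta_ju_j$.

\subsubsection{Step 3: linearizing the summands}

Fix $A\ge1$. For points $\zeta^i\in\{\Phi\le A\}$ and convex weights $a_i$, the function $q_{\sum a_i\zeta^i}-\sum a_iq_{\zeta^i}$ is nonnegative and has mean at most $A/n$. Hence
\begin{equation}\label{eq:defect}
  \Bigl\|g_{\sum a_i\zeta^i}-\sum a_ig_{\zeta^i}\Bigr\|_{L^1(P)}\le\frac{2A}{\sqrt n}.
\end{equation}
Since $g_0=0$ almost surely, $g_z$ is within $2/\sqrt n$ of $\sum z_jg_{e_j}$ in $L^1(P)$ for every $z\in\mc T$. Now let $\Phi(\zeta)\le A$, and let $b$ be the barycenter of $\mc T$. By~\eqref{eq:coercive} there is $\theta=\theta(A,k)>0$ such that $z=\theta\zeta+(1-\theta)b\in\mc T$. Apply~\eqref{eq:defect} to this convex combination, and use the preceding approximation at $z$, at $b$, and at the points $t_je_j$. This gives
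\begin{equation}\label{eq:L1}
  \norm{g_\zeta-u_\zeta}_{L^1(P)}\le C_A/\sqrt n\qquad\text{whenever }\Phi(\zeta)\le A .
\end{equation}
For nonzero $w\in\mc H(P)$, Jensen's inequality under the law $w^2P/\norm w^2$ and Assumption~\ref{a:lsi} yield
\[
  \norm w^2\log\frac{\norm w}{\norm w_{L^1(P)}}\le\frac12\Ent(w^2)\le\kappa\,\mc E(w).
\]
A sequence with bounded energy that tends to zero in $L^1$ therefore tends to zero in $L^2$. We apply this to $g_{r\zeta}/r-u_\zeta$. By~\eqref{eq:L1}, if $\Phi(\zeta_n)\le A$, if $r_n\in(0,1)$ is bounded away from zero, and if $\mc E(g_{r_n\zeta_n}/r_n)$ is bounded, then
\begin{equation}\label{eq:L2}
  \norm{g_{r_n\zeta_n}/r_n-u_{\zeta_n}}\to0 .
\end{equation}

\subsubsection{Step 4: the objective at a deterministic multiplier}

The energy is not continuous in $L^2$, so we regularize it. For $\Lambda>0$ and centered $u\in L^2(P)$, let
\[
  \mc E_\Lambda(u)=\inf_{v\in\mc H(P)}\{\mc E(v)+\Lambda\norm{u-v}^2\}.
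\]
This is the squared Hilbert distance from $(0,\sqrt\Lambda u)$ to the subspace $\{(\nabla v,\sqrt\Lambda v):v\in\mc H(P)\}$. It is thus a quadratic form, and it is at most $\Lambda\norm u^2$. Write $\mc E_\Lambda(u_\zeta)=\zeta^\top\mathsf A_n\zeta$ and $\norm{u_\zeta}^2=\zeta^\top\mathsf C_n\zeta$.

Let $(\Gamma_\zeta,\sqrt\Lambda v_\zeta)$ be the projection of $(0,\sqrt\Lambda u_\zeta)$ onto the closure of that subspace. It is linear in $\zeta$. Every $j$-dimensional subspace of $\RR^k$ contains some $\zeta\ne0$ with $\norm{\Gamma_\zeta}^2\ge\ell_j\norm{v_\zeta}^2$. Indeed, this is trivial if $\zeta\mapsto v_\zeta$ is not injective on the subspace, and otherwise it follows from~\eqref{eq:minmax} by approximating a basis. For such $\zeta$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:interlace}
  \zeta^\top\mathsf C_n\zeta\le(\norm{v_\zeta}+\norm{u_\zeta-v_\zeta})^2\le(\ell_j^{-1}+\Lambda^{-1})\,\zeta^\top\mathsf A_n\zeta .
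\end{equation}

The matrices are bounded, so we may assume $\mathsf A_n\to\mathsf A$ and $\mathsf C_n\to\mathsf C$. Property~\eqref{eq:interlace} passes to the limit by compactness. Its case $j=1$ and the bound $\mathsf A\preceq\Lambda\mathsf C$ show that $\mathsf A$ and $\mathsf C$ have the same kernel. With $\mathsf A^+$ the pseudoinverse, the Courant--Fischer formula shows that the $j$th largest eigenvalue of $\mathsf A^+\mathsf C$ is at most $\ell_j^{-1}+\Lambda^{-1}$.

We have $\norm{u_j}^2\le8\kappa$ and $\Ent(u_j^2)\le16\kappa$, so the $u_j^2$ are uniformly integrable. By Lindeberg's theorem, the vector $U_n=n^{-1/2}\sum_i(u_j(X_i))_{j\le k}$ converges in law to $N(0,\mathsf C)$. Thus $\Xi^n=U_n^\top\mathsf A^+U_n$ converges to a law that is stochastically dominated by that of
\[
  \Xi^\Lambda=\sum_{j\le m}(\ell_j^{-1}+\Lambda^{-1})Z_j^2 .
\]

Fix $\alpha\in(0,1)$. We show that, for every $A\ge1$,
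\begin{equation}\label{eq:fixed}
  \sup_{\Phi(\zeta)\le A}\Pr\bigl((1-\alpha)L(\zeta)>\Xi^n+\alpha\bigr)\to0 .
\end{equation}
Take any sequence $\zeta=\zeta_n$ with $\Phi(\zeta)\le A$. It is bounded by~\eqref{eq:coercive}. By~\eqref{eq:energy} there is $t=t_n\in[1-\alpha,1)$ with $\mc E(g_{t\zeta}/t)\le4A/\alpha$. Combining~\eqref{eq:ray}, \eqref{eq:Ldec}, \eqref{eq:energy}, and~\eqref{eq:L2}, we find
\[
  L(\zeta)\le\frac{L(t\zeta)}t\le\zeta^\top U_n+o_p(1)-\frac14\int_0^{1-\alpha}\mc E(g_{r\zeta}/r)\,\diff r .
\]
For each fixed $r$, the positive part of $\mc E_\Lambda(u_\zeta)-\mc E(g_{r\zeta}/r)$ is bounded, and it is at most $\Lambda\norm{g_{r\zeta}/r-u_\zeta}^2$. Along any subsequence on which it is nonzero, the energy is bounded and~\eqref{eq:L2} applies. So this positive part tends to zero. By bounded convergence,
\[
  L(\zeta)\le\zeta^\top U_n-\frac{1-\alpha}4\,\zeta^\top\mathsf A\zeta+o_p(1)\le\frac{\Xi^n}{1-\alpha}+o_p(1).
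\]
The last step uses that $\zeta$ is bounded and that the component of $U_n$ in $\ker\mathsf A=\ker\mathsf C$ is $o_p(1)$. This proves~\eqref{eq:fixed}.

\subsubsection{Step 5: the objective at the maximizer}

Consider the random set
\[
  \mc B=\bigl\{\zeta\in\RR^k:\ L(\zeta)\ge-1,\ \ (1-\alpha)L((1-\alpha)\zeta)>\Xi^n+\alpha\bigr\}.
\]
The region where $\Phi((1-\alpha)\zeta)\le A$ has bounded volume, and on it $\Pr(\zeta\in\mc B)\to0$ uniformly by~\eqref{eq:fixed}. Outside this region, \eqref{eq:mgf} and Markov's inequality give
\[
  \Pr(\zeta\in\mc B)\le e^{\alpha/2\kappa}\,e^{-\alpha A/4\kappa}\,e^{-\alpha\Phi((1-\alpha)\zeta)/4\kappa}.
\]
By~\eqref{eq:coercive}, the last factor has an integral that is bounded in $n$. Letting $n\to\infty$ and then $A\to\infty$, we conclude that $\EE\vol(\mc B)\to0$.

Let $\hat\zeta$ maximize $L$. The simplex $(1-\alpha)\hat\zeta+\alpha\mc T$ has volume $\alpha^k/k!$. With probability tending to one, it therefore contains a point $\zeta\notin\mc B$. Put $Y=\sum_j(-L(e_j))_+$. Since $L\le D$ and $\EE L(e_j)\ge-1$, Lemma~\ref{lem:key} gives $\EE Y\le m(1+12\kappa m)$. On the event $Y\le\alpha^{-1/2}$, concavity yields
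\[
  L(\zeta)\ge(1-\alpha)D-\sqrt\alpha\ge-1 .
\]
As $\zeta\notin\mc B$, \eqref{eq:ray} then gives $(1-\alpha)^2L(\zeta)\le\Xi^n+\alpha$, and so $(1-\alpha)^3D\le\Xi^n+2\sqrt\alpha$. Hence
\[
  \limsup_n\Pr(nR_n>t)\le\Pr\bigl(\Xi^\Lambda\ge(1-\alpha)^3t-2\sqrt\alpha\bigr)+\sqrt\alpha\,m(1+12\kappa m).
\]
Letting $\alpha\to0$ and $\Lambda\to\infty$ proves Proposition~\ref{prop:array}.\qed

\subsubsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:wilks}]
For the upper bounds, reduce to $K=\{0\}$ and apply Proposition~\ref{prop:array} along nearly extremal sequences. Use $\ell_j=\lambda_j(P)$ in (i) and $\ell_j=1/\kappa$ in (ii). The bound in (ii) is attained for every $n$ by $P=N(0,\kappa I_m)$ and $h(x)=x$, since then $nR_n=n|\QQ_nh|^2$.

It remains to prove the lower bound in (i). Truncation, cutoff, and mollification show that the functions $f-Pf$, $f\in C_c^\infty(\RR^d)$, are dense in $\mc H(P)$ for the norm $(\norm u^2+\mc E(u))^{1/2}$. Given $\eps>0$, choose a finite-dimensional space of such functions whose first $m$ min--max values $\tilde\lambda_k$ satisfy $\tilde\lambda_k\le(1+\eps)\lambda_k$. Diagonalizing $\mc E$ on this space gives $h$ with $Ph=0$, $W=I$, and $V=\operatorname{diag}(\tilde\lambda_k)$. Apply Lemma~\ref{lem:basic}(iii) with $F=\RR^d$ and $f=2(\QQ_nh)^\top V^{-1}h$, whose Hessian is uniformly $O_p(n^{-1/2})$. This yields
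\[
  nR_n\ge n(\QQ_nh)^\top V^{-1}(\QQ_nh)-o_p(1).
\]
The right-hand side converges in law to $\sum_kZ_k^2/\tilde\lambda_k$. Let $\eps\to0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:bin}}\label{sec:pf_bin}

\begin{proof}
Condition on the labels. The sample then has a product law $\nu$ satisfying $\LSI(\kappa)$, and the mean of $\QQ_n$ is $\tilde P_n$. Lemma~\ref{lem:basic}(ii) gives
\begin{equation}\label{eq:binlow}
  \mathrm{Var}(T_n)\le\kappa,\qquad \EE T_n\ge\tilde T_n-\sqrt\kappa .
\end{equation}

For the upper bound, take any $Q\in\mc P_0$. Disintegrate an optimal coupling of $\tilde P_n$ and $Q$ as $\tilde P_n(\diff x)\,\mathsf k(x,\diff y)$. Let $E$ be the set of $x$ for which $|h(y)|+|y|^2$ is $\mathsf k(x,\cdot)$-integrable; it has full $\tilde P_n$-measure. On $E$, define
\[
  \bar h(x)=\Bigl(\int h(y)\,\mathsf k(x,\diff y),\ \int|x-y|^2\,\mathsf k(x,\diff y)\Bigr)\in\RR^{m+1}.
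\]
Then $\tilde P_n\bar h=(Qh,\Wass^2(\tilde P_n,Q))$. Apply Section~\ref{sec:dual} to $H(x)=n^{-1}\sum_i\bar h(x_i)-\tilde P_n\bar h$, with $S\subset E^n$.

Let $\mu$ be admissible for $D=D(X_1,\ldots,X_n)$, and put $Q_1=\int n^{-1}\sum_i\delta_{y_i}\,\mu(\diff y)$. Then $n\Wass^2(\QQ_n,Q_1)$ is at most the cost of $\mu$, and $Q_1\bar h=\tilde P_n\bar h$. The first $m$ coordinates of this identity show that $Q_1\mathsf k\in\mc P_0$. The last coordinate shows that $\Wass(Q_1,Q_1\mathsf k)\le\Wass(\tilde P_n,Q)$. By the triangle inequality,
\[
  T_n\le\sqrt D+\sqrt n\,\Wass(\tilde P_n,Q).
\]
Take expectations, use Lemma~\ref{lem:key}, and then take the infimum over $Q$. This gives $\EE T_n\le\tilde T_n+\sqrt{12\kappa(m+1)}$. Together with~\eqref{eq:binlow}, it yields $\EE(T_n-\tilde T_n)^2\le\kappa+12\kappa(m+1)\le25\kappa m$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rate}(i)}\label{sec:pf_rate}

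From here on Assumption~\ref{a:body} is in force, and $\Delta$ is the diameter of $\Omega$. The constants $c,C$ depend on $\Omega$ and $B$, and on any parameter shown as a subscript.

\begin{lemma}[Partitions]\label{lem:cells}
For every real $N\ge1$ there is a partition of $\Omega$, not depending on $P$, into $M\asymp N$ cells of diameter at most $CN^{-1/d}$. For each $P\in\mc D_B$, every cell has $P(C_c)\asymp1/N$, and $P_c$ satisfies $\LSI(CN^{-2/d})$.
\end{lemma}

\begin{proof}
Put $\eps=\Delta N^{-1/d}$, and take the Voronoi cells in $\Omega$ of a maximal $\eps$-separated set $\{x_c\}$. Up to a null set, each cell is convex, lies within distance $\eps$ of $x_c$, and contains $x_c+\eps(\Omega-x_c)/(2\Delta)$. This gives the bounds on the masses and on $M$. The law $N(x_c,\eps^2I)$ conditioned on the cell satisfies $\LSI(\eps^2)$. The density of $P_c$ with respect to it varies by a factor at most $B^2e^{1/2}$. Apply~\ref{t:lsi}.
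\end{proof}

The same perturbation argument on all of $\Omega$ shows that each $P\in\mc D_B$ satisfies $\LSI(C)$.

Fix such a partition. Let $\mc U$ be the space of centered functions that are constant on cells, and let $\Pi$ be the orthogonal projection of $L^2(P)$ onto $\mc U$. Write $\tilde P_n=(1+\xi)P$ with $\xi\in\mc U$. For $a,b\in L^2(P)$,
\begin{equation}\label{eq:cov}
  \brak{\xi,a}=\frac1n\sum_{i=1}^n\Pi a(X_i),\qquad n\,\EE\bigl[\brak{\xi,a}\brak{\xi,b}\bigr]=\brak{\Pi a,b}.
\end{equation}
Since $\sup|\Pi a|\le C\sqrt N\norm a$, Bernstein's inequality gives, for $\delta\in(0,1)$,
\begin{equation}\label{eq:bern}
  \Pr(|\brak{\xi,a}|>\delta)\le2e^{-c_{A,\delta}\,n/N}\qquad\text{if }\norm a^2\le AN .
\end{equation}
The value of $\xi$ on a cell is $\brak{\xi,1_{C_c}/P(C_c)}$, so~\eqref{eq:bern} applies to it.

\begin{proof}[Proof of Theorem~\ref{thm:rate}(i)]
Take $N=m\wedge n$. We have $\EE(T_n-\tilde T_n)^2\le CN^{1-2/d}\le Cs_N$. For $m\le n$ this is Theorem~\ref{thm:bin}, and for $m>n$ it follows from $\Wass(\QQ_n,\tilde P_n)\le CN^{-1/d}$. Next, \ref{t:peyre}, \eqref{eq:cov}, Ky Fan's inequality, and~\ref{t:weyl} give
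\[
  \EE\bigl(\tilde T_n-\sqrt{nR(P)}\bigr)^2\le4n\,\EE\norm\xi_{-1}^2=4\Tr(\Pi G\Pi)\le4\sum_{k<M}\lambda_k^{-1}\le Cs_N .
\]
Adding the two bounds completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:weyl}}\label{sec:pf_weyl}

Write $\sigma_m=\sum_{k\le m}\lambda_k^{-1}$, so that $\sigma_m\ge m/\lambda_m$ and $\sigma_m\ge1/\lambda_1$. Fix $\delta\in(0,1/2)$. Use Lemma~\ref{lem:cells} with $N=A_\delta m$. Here $A_\delta$ is so large that $M>m$ and that the log-Sobolev constant $\kappa$ of the cells satisfies
\begin{equation}\label{eq:fine}
  25\kappa\lambda_m\le\delta^2 .
\end{equation}
The hypothesis $m\log(m+1)=o(n)$ is used through the following consequence:
\begin{equation}\label{eq:negl}
  n\,m^qe^{-cn/m}\to0\qquad\text{for all fixed }q,c>0 .
\end{equation}

\subsubsection{Upper bound}

Let $(h,K)\in\mc N_m(P)$. Theorem~\ref{thm:bin} and~\eqref{eq:fine} give $\EE(T_n-\tilde T_n)^2\le\delta^2\sigma_m$. It remains to bound $R(\tilde P_n)$, which we do by constructing a null law near $\tilde P_n$.

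Put $j=\lfloor\delta m\rfloor$ and $\tau=\delta/\lambda_m$. Let $\Gamma=\Pi G\Pi+\tau I$, acting on $\mc U$. By interlacing, its $k$th largest eigenvalue is at most $\lambda_k^{-1}+\tau$. Let $f_1,\ldots,f_j$ be its leading eigenvectors, and define
\[
  \mc S=\{v\in\mc U:\ P(vh)=0,\ \brak{v,f_k}=0\text{ for }k\le j\}.
\]
This subspace has codimension at most $m+j$. Let $J$ be the projection of $\mc U$ onto $\mc S$ that is orthogonal for the inner product $\brak{\cdot,\Gamma\cdot}$. Then $Jf_k=0$ for $k\le j$. For $u\perp f_1,\ldots,f_j$,
\[
  \tau\norm{Ju}^2\le\brak{Ju,\Gamma Ju}\le\brak{u,\Gamma u}\le(\lambda_{j+1}^{-1}+\tau)\norm u^2 .
\]
Since $j+1\ge\delta m$, \ref{t:weyl} shows that $J$ has norm at most $C_\delta$ in $L^2(P)$, uniformly in $h$. The value of $J\xi$ on a cell therefore has the form $\brak{\xi,a}$ with $\norm a^2\le C_\delta N$. By~\eqref{eq:bern}, outside an event of probability at most $C_\delta me^{-c_\delta n/m}$, we have $\sup|\xi|\le\delta$ and $\sup|J\xi|\le\delta$.

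When these two bounds hold, $(1+J\xi)P$ is a law with the same $h$-mean as $P$. It belongs to $\mc P_0$, and~\ref{t:peyre} gives
\[
  R(\tilde P_n)\le\frac{\norm{\xi-J\xi}_{-1}^2}{1-\delta}\le\frac{\brak{\xi,\Theta\xi}}{1-\delta},\qquad \Theta=(I-J)^*\Gamma(I-J).
\]
The operator $\Theta$ satisfies $0\preceq\Theta\preceq\Gamma$ and has rank at most $m+j$. By~\eqref{eq:cov},
\[
  n\,\EE\brak{\xi,\Theta\xi}=\Tr\Theta\le\sum_{k\le m+j}(\lambda_k^{-1}+\tau)\le(1+\delta)^2\sigma_m .
\]
On the exceptional event we use $R(\tilde P_n)\le\Delta^2$. Its contribution to $\EE\tilde T_n^2$ vanishes by~\eqref{eq:negl}. Thus $\EE[nR_n]\le(1+O(\delta)+o(1))\sigma_m$, uniformly over $\mc N_m(P)$.

\subsubsection{Lower bound}

The eigenfunctions need not be smooth, so we mollify each at its own scale. Assume that $0$ is interior to $\Omega$, and let $\rho$ be a smooth probability density supported in the interior of $\Omega$. For $0<t\le1/2$ and $x\in\Omega$, put
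\[
  \mc M_tu(x)=\int u((1-t)x+tz)\rho(z)\,\diff z=t^{-d}\int_\Omega u(y)\,\rho\Bigl(\frac{y-(1-t)x}t\Bigr)\diff y .
\]
For $u\in H^1(\Omega)$ we have
\begin{equation}\label{eq:moll}
  \mc E(\mc M_tu)\le(1+o(1))\,\mc E(u)\ \ (t\to0),\qquad \norm{\mc M_tu-u}\le Ct\,\mc E(u)^{1/2},
\end{equation}
where the $o(1)$ does not depend on $u$. The first bound follows from Jensen's inequality, a change of variables, and uniform continuity of $p$. The second follows by integrating $\nabla u$ along segments. For multi-indices with $|\beta|\le3$, the kernel formula shows that $u\mapsto\partial^\beta\mc M_tu(x)$ is a linear functional on $L^2(P)$ with squared norm at most $Ct^{-d-2|\beta|}$.

For $2^i\le k<2^{i+1}$, let $\psi_k=\mc M_{t2^{-i/d}}\phi_k$. By~\eqref{eq:moll} and~\ref{t:weyl}, we can fix $t=t(\delta,P)$ such that, for all $k$,
\begin{equation}\label{eq:psi}
  \mc E(\psi_k)\le(1+\delta)\lambda_k,\qquad \norm{\psi_k-\phi_k}\le\delta .
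\end{equation}
Constants indexed by $\delta$ may now depend on $P$ as well. Bessel's inequality on each dyadic block gives, for $|\beta|\in\{2,3\}$,
\begin{equation}\label{eq:bessel}
  \sum_{k\le m}\frac{|\partial^\beta\psi_k(x)|^2}{\lambda_k^2}\le C_\delta\sum_{2^i\le m}2^{-4i/d}\,2^{i(1+2|\beta|/d)}\le C_\delta\,m^{1+(2|\beta|-4)/d}.
\end{equation}
Take $h_k=\psi_k\circ\pi_\Omega-P\psi_k$ for $k\le m$, take $K=\{0\}$, and consider on $\Omega$ the function
\[
  f=2\sum_{k\le m}\lambda_k^{-1}\brak{\xi,\phi_k}\,h_k .
\]

Each derivative $\partial^\beta f(x)$ equals $\brak{\xi,a}$ with $a=2\sum_k\lambda_k^{-1}\partial^\beta\psi_k(x)\phi_k$. By~\eqref{eq:bessel}, $\norm a^2\le C_\delta m$ for second derivatives. When $\sup|\xi|\le\delta$, the third derivatives are bounded by $C_\delta m^{3/2}$. Apply~\eqref{eq:bern} to the cells and to the second derivatives on a net of mesh $c_\delta m^{-3/2}$. The event
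\[
  \mc G=\Bigl\{\sup|\xi|\le\delta,\ \sup_\Omega\norm{\nabla^2f}_{\mathrm{op}}\le2\delta\Bigr\}
\]
then fails with probability at most $C_\delta m^{2d}e^{-c_\delta n/m}$. On $\mc G$, Lemma~\ref{lem:basic}(iii) yields
\[
  R(\tilde P_n)\ge\Psi:=\brak{\xi,f}-\frac{1+\delta}{4(1-\delta)}\,\mc E(f).
\]

The Poincar\'e inequality on each cell and~\eqref{eq:fine} give $\norm{\phi_k-\Pi\phi_k}^2\le\kappa\lambda_k\le\delta^2$. With~\eqref{eq:psi}, this implies $\brak{\Pi\phi_k,h_k}\ge1-2\delta$. Using~\eqref{eq:cov}, pointwise in $x$ for the energy, we obtain
\[
  n\,\EE\brak{\xi,f}\ge2(1-2\delta)\sigma_m,\qquad n\,\EE\,\mc E(f)\le4\sum_{k\le m}\frac{\mc E(\psi_k)}{\lambda_k^2}\le4(1+\delta)\sigma_m .
\]
Hence $n\EE\Psi\ge(1-O(\delta))\sigma_m$. Since $\norm\xi^2\le CN$ always, we also have $\Psi\le C\sqrt m\norm\xi^2\le C_\delta m^{3/2}$. By~\eqref{eq:negl}, the event $\mc G^c$ is negligible. Lemma~\ref{lem:basic}(ii), applied conditionally on the labels, now gives
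\[
  \EE[nR_n]\ge n\,\EE R(\tilde P_n)\ge n\,\EE[\Psi1_{\mc G}]\ge(1-O(\delta)-o(1))\sigma_m .
\]
Letting $\delta\to0$ in both bounds proves the first assertion of Theorem~\ref{thm:weyl}. The second follows from~\ref{t:weyl}, because $s_m\to\infty$ when $d\ge2$.\qed

\subsection{Proofs of Theorem~\ref{thm:minimax} and Theorem~\ref{thm:rate}(ii)}\label{sec:pf_minimax}

Theorem~\ref{thm:minimax}(i) follows from Theorem~\ref{thm:rate}(i) and Chebyshev's inequality. For the lower bound we let $K$ be a product of random polytopes, one for each spatial scale. The null and the alternative are made indistinguishable by the soft covering argument of information theory~\cite{hv}. Separation rates for convex hypotheses on a Gaussian mean were studied in~\cite{bcg}.

\begin{proof}[Proof of Theorem~\ref{thm:minimax}(ii)]
Let $P^0$ be uniform on $\Omega$. For each large $j$, select $N_j\asymp2^{jd}$ of the wavelets $\psi_{jl}$ in~\ref{t:wav} with disjoint supports inside $\Omega$, and rescale them to be orthonormal in $L^2(P^0)$. Fix $j_1$ such that
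\begin{equation}\label{eq:j1}
  \sum_{j\ge j_1}\bigl(2e^{-N_j/16}+e^{-N_j/64}\bigr)\le\tfrac14 .
\end{equation}
Let $a>0$ be a small constant with $Ba^2\le1/32$.

Suppose first that $m\wedge n<N_{j_1}$, so that $s_{m\wedge n}\le C$. Let $h$ consist of one wavelet $\psi$ of level $j_1$, padded with zeros, and let $K=\{0\}$. Compare $P^0$ with $P^1=(1+a\psi/\sqrt n)P^0$. Their $n$-fold products are within total variation $\frac12(e^{a^2}-1)^{1/2}\le\frac14$. Also $R(P^1)\ge(P^1\psi)^2/\mathrm{Lip}(\psi)^2\ge c/n$. This proves the claim in this case.

Otherwise, let $j_2$ be the largest integer with $\sum_{j_1\le j\le j_2}N_j\le m\wedge n$. Below, $j$ ranges from $j_1$ to $j_2$. We have $2^{j_2d}\asymp m\wedge n$ and
\[
  \bar s:=\sum_j4^{-j}N_j\ge c\,s_{m\wedge n}.
\]
For sign arrays $\omega=(\omega_j)$ with $\omega_j\in\{\pm1\}^{N_j}$, define
\[
  P_\omega=\Bigl(1+\frac a{\sqrt n}\sum_{j,l}\omega_{jl}\psi_{jl}\Bigr)P^0 .
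\]
The perturbation is bounded by $Can^{-1/2}\sum_j2^{jd/2}\le Ca$. For small $a$, therefore, $P_\omega\in\mc D_B$, and this remains true if one block $\omega_j$ is replaced by zero.

Let $\mc C_j$ be a list of $\lceil e^{N_j/16}\rceil$ points of $\{\pm1\}^{N_j}$. Take $h=(\psi_{jl})$, padded with zeros, and
\[
  K=\frac a{\sqrt n}\prod_j\conv\mc C_j,
\]
with zeros in the padded coordinates. Since $P_\omega h=a\omega/\sqrt n$, the law $P_\omega$ is null whenever $\omega_j\in\mc C_j$ for all $j$.

\emph{Separation.} Call $\omega$ \emph{far} if $\omega_j^\top\omega'\le N_j/2$ for all $j$ and all $\omega'\in\mc C_j$. By Hoeffding's inequality, a uniformly random $\omega$ fails to be far with probability at most $\sum_j2e^{-N_j/16}$. For far $\omega$ and a small constant $b$, put
\[
  f=\frac{ab}{\sqrt n}\sum_{j,l}4^{-j}\omega_{jl}\psi_{jl}.
\]
Then $\norm{\nabla^2f}_{\mathrm{op}}\le Cab\le1$, and
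\[
  P_\omega f=\frac{a^2b\,\bar s}n,\qquad \sup_{Q\in\mc P_0}Qf\le\frac{a^2b\,\bar s}{2n},\qquad P_\omega|\nabla f|^2\le\frac{Ca^2b^2\,\bar s}n .
\]
The last bound uses~\ref{t:wav}. For $b$ small enough, Lemma~\ref{lem:basic}(iii) gives $R(P_\omega)\ge c\,\bar s/n$.

\emph{Indistinguishability.} Draw the entries of all lists independently and uniformly. Fix $j$ and all blocks other than $\omega_j$, and let $P_*$ be the law obtained by setting $\omega_j=0$. Since $P_*\ge P^0/B$, we have $\chi^2(P_\omega\|P_*)\le Ba^2N_j/n$. The likelihood ratio $\diff P_\omega^{\otimes n}/\diff P_*^{\otimes n}$ thus has second moment at most $e^{N_j/32}$.

Compare the average of $P_\omega^{\otimes n}$ over $\omega_j\in\mc C_j$ with its average over all $\omega_j$. The former is a mean of $|\mc C_j|$ independent terms whose expectation is the latter. By the Cauchy--Schwarz inequality, the expected total variation distance is at most
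\[
  \tfrac12\bigl(e^{N_j/32}/|\mc C_j|\bigr)^{1/2}\le\tfrac12e^{-N_j/64}.
\]
Replace the blocks one at a time and use convexity of total variation. It follows that, for some choice of the lists, the mixture of $P_\omega^{\otimes n}$ over $\prod_j\mc C_j$ is within $\sum_je^{-N_j/64}$ of the mixture over all $\omega$. The first mixture is supported on null laws. The second is supported on far arrays, up to the exceptional probability bounded above. By~\eqref{eq:j1}, the two errors of any test sum to at least $3/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}(ii)]
Take the restriction of Theorem~\ref{thm:minimax}(ii), and let $e$ be the supremum of $\EE[nR_n]$ over $P\in\mc D_B\cap\mc P_0$. The test that rejects when $nR_n>4e$ has level at most $1/4$. Let $\kappa\le C$ be a log-Sobolev constant for $\mc D_B$. If $\sqrt{cs_{m\wedge n}}>2\sqrt e+3\sqrt\kappa$, then~\eqref{eq:power} makes its type II error less than $1/4$, which contradicts Theorem~\ref{thm:minimax}(ii). Hence $e\ge c's_{m\wedge n}$ once $s_{m\wedge n}$ exceeds a constant. Choose a nearly extremal $P$ and pass to $(h-Ph,\{0\})$.

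If $s_{m\wedge n}$ is below that constant, take any $P\in\mc D_B$. Let the only nonzero component of $h$ be the centered first coordinate of $\pi_\Omega$. It is $1$-Lipschitz, so $\EE[nR_n]\ge P|h|^2\ge c$.
\end{proof}

\subsection{Proofs of Corollary~\ref{cor:size} and Proposition~\ref{prop:fail}}

\begin{proof}[Proof of Corollary~\ref{cor:size}]
(i) By~\eqref{eq:bern} with $N=\sqrt n$ and uniform continuity of $p$, the density ratio $\diff\hat P/\diff P$ tends to $1$ uniformly, in probability. If it lies in $[1-\delta,1+\delta]$, then all energies and variances change by factors in this interval. Hence $\lambda_k(\hat P)\to\lambda_k(P)$ in probability, and $\hat z$ converges in probability to the $(1-\varrho)$-quantile of $\Xi_m(P)$. This convergence does not involve $h$. Theorem~\ref{thm:wilks}(i) and continuity of the law of $\Xi_m(P)$ give the claim.

(ii) By Theorem~\ref{thm:weyl} and the bound $\mathrm{Var}(T_n)\le C$, the supremum of $\EE T_n$ over $\mc N_m(P)$ is $(1+o(1))\sqrt{w_m}$. Since $w_m\to\infty$, Chebyshev's inequality gives both assertions.
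\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fail}]
(i) Let $h$ be bounded and smooth. Take a smooth compactly supported $\chi\ge0$ with $P\chi=1$ and $P(\chi>0)\le\eps$. The function $h-(Ph)\chi$ satisfies the null. It agrees with $h$ on the whole sample with probability at least $1-n\eps$. The rejection probability for $h$ is therefore at most $\varrho+n\eps$, and $\eps$ is arbitrary.

(ii) Write $x^1$ for the first coordinate, and let $h_\eps$ be the centered version of $x^1+\eps\sin(x^1/\eps^2)$. Any $Q$ with $Qh_\eps=0$ satisfies $|Qx^1-Px^1|\le2\eps$. Thus
\[
  \liminf_{\eps\to0}R_n\ge(\QQ_nx^1-Px^1)^2>0\quad\text{almost surely}.
\]
The plug-in threshold is $\chi^2_{1;1-\varrho}\,\QQ_nh_\eps^2/\QQ_n|\nabla h_\eps|^2$. Its numerator stays bounded as $\eps\to0$. Its denominator tends to infinity in probability, because $X_1^1/\eps^2$ modulo $2\pi$ converges to the uniform law by the Riemann--Lebesgue lemma. The rejection probability therefore tends to one.
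\end{proof}

\end{document}
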